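\documentclass[10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage{microtype}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Planar Graphs Can Have Bondage Number Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bondage number $b(G)$ is the least number of edges that must be removed
from a graph $G$ to raise its domination number. Kang and Yuan proved in 2000
that $b(G)\leq8$ for planar graphs. The largest value known to occur has been
six, and it has been an open question whether any planar graph has bondage
number seven or eight. We answer this question by constructing infinitely many
connected planar graphs with bondage number seven, the smallest of them on
$108$ vertices. Hence the largest bondage number of a planar graph is seven or
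eight, and the bound $b(G)\leq7$ conjectured by Fischermann, Rautenbach, and
Volkmann cannot be lowered. The graphs are built from copies of the snub square
antiprism, and the proof does not use a computer.
\end{abstract}

\section{Introduction}

A set of vertices \emph{dominates} a vertex if it contains that vertex or one
of its neighbors. The domination number $\gamma(G)$ is the least size of a set
that dominates every vertex of $G$. Following Bauer et al.~\cite{Bauer1983}
and Fink et al.~\cite{Fink1990}, the \emph{bondage number} $b(G)$ is the least
size of an edge set $F$ with $\gamma(G-F)>\gamma(G)$. Kang and
Yuan~\cite{Kang2000} proved that every nontrivial connected planar graph
satisfies
\[
 b(G)\leq\min\{8,\Delta(G)+2\}.
\]
It is natural to ask whether either term can be reduced. Dunbar, Haynes,
Teschner, and Volkmann~\cite{Dunbar1998} conjectured that the second can.
Srivastava~\cite{Srivastava2026} recently refuted this with the truncated
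octahedral graph, which is cubic and has bondage number five.

For the first term, Fischermann, Rautenbach, and
Volkmann~\cite{Fischermann2003} conjectured that $8$ can be replaced by $7$.
The best examples are due to Carlson and Develin~\cite{Carlson2006}: attaching
a leaf to each vertex of a planar graph of minimum degree five gives bondage
number six. This left the following problem, recorded in Xu's
survey~\cite[Section~6.4]{Xu2013}.

\medskip
\noindent\textbf{Planar bondage question.}
Is there a planar graph with bondage number seven or eight?
\medskip

We show that the answer is yes. Every connected planar graph $H$ of minimum
degree at least four gives a connected planar graph $G(H)$ with $b(G(H))=7$
(Theorem~\ref{thm:main}). So if the conjecture of Fischermann, Rautenbach, and
Volkmann is true, it is sharp. We do not decide whether the value eight occurs.

\section{Construction strategy}

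Isolating a vertex $v$ costs $d(v)$ edges. Thus, if $b(G)\geq7$, every vertex
of degree at most six satisfies $\gamma(G-v)<\gamma(G)$, and for a vertex of
degree five the saving must survive the deletion of any further edge. Planar
graphs always have many vertices of such degrees. The corona construction of
Carlson and Develin stops at six, because a leaf and a neighbor of degree six
can both be isolated by deleting six edges.

We keep their idea of attaching the same rooted graph at every vertex of a base
graph, but replace the leaf by a graph on $18$ vertices. Its core is a
$5$-regular planar graph $W$ with two quadrilateral faces. The core has
domination number three, but no dominating triple meets either quadrilateral.
A new vertex $z$ inside one quadrilateral therefore raises the domination
number to four, while many triples still miss only one vertex. The vertex $z$
has degree four and is too easy to isolate. A root $r$ placed next to it
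repairs this, and the base graph keeps the root dominated.

To follow the effect of edge deletions we use the bundles of
Srivastava~\cite{Srivastava2026}. For a dominating set $D$ and a vertex
$v\notin D$, the \emph{bundle} of $D$ at $v$ consists of the edges from $v$ to
$D$. The set $D$ remains dominating unless a whole bundle is deleted. We work
with $44$ dominating sets, in six symmetric families, whose bundles have one or
two edges. The families are vulnerable to different kinds of edges, and this
allows counting to replace an exhaustive search.

\section{The graph and its domination number}

All indices are taken modulo $8$. Let $W$ have vertices $x_i,y_i$ and the $40$
edges
\[
 c_i=x_ix_{i+1},\qquad s_i=x_iy_i,\qquad \ell_i=x_{i-1}y_i,\qquad
 k_i=x_{i+2}y_{i+1},\qquad q_i=y_{i-1}y_{i+1}.
\]
Thus $x_i$ is adjacent to $x_{i\pm1},y_{i-1},y_i,y_{i+1}$, and the $q$-edges
form two quadrilaterals. This is the skeleton of the snub square antiprism.
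Form $J$ by adding a vertex $z$ with \emph{spokes} $p_i=zy_i$ for even $i$, and
a \emph{root} $r$ adjacent to $z,y_0,y_2$. Figure~\ref{fig:J} shows that $J$ is
planar.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.74,
  vertex/.style={circle,draw=black,fill=white,inner sep=0pt,
                 minimum size=4.6mm,font=\scriptsize},
  dom/.style={vertex,fill=blue!65,text=white}]
\coordinate (z) at (0,0);
\coordinate (r) at (45:1.0);
\foreach \n in {0,...,7} {\coordinate (x\n) at (45*\n:3.3);}
\foreach \n in {0,2,4,6} {\coordinate (y\n) at (45*\n:2.3);}
\foreach \n in {1,3,5,7} {\coordinate (y\n) at (45*\n:5.8);}
\foreach \n/\na/\nb/\nc in
  {0/7/1/2,1/0/2/3,2/1/3/4,3/2/4/5,4/3/5/6,5/4/6/7,6/5/7/0,7/6/0/1}
  {\draw[gray!70] (x\n)--(x\nb) (x\n)--(y\na) (x\n)--(y\n)
                  (x\n)--(y\nb) (y\n)--(y\nc);}
\foreach \n in {0,2,4,6} {\draw[gray!70] (z)--(y\n);}
\draw[gray!70] (r)--(z) (r)--(y0) (r)--(y2);
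\draw[red!75!black,very thick] (x0)--(x7) (x0)--(x1) (x0)--(y7) (x0)--(y0)
  (x0)--(y1) (x1)--(x2) (x1)--(y2);
\foreach \n in {0,...,7} {\node[vertex] at (y\n) {$y_{\n}$};}
\foreach \n in {1,2,4,6,7} {\node[vertex] at (x\n) {$x_{\n}$};}
\foreach \n in {0,3,5} {\node[dom] at (x\n) {$x_{\n}$};}
\node[dom] at (z) {$z$};
\node[vertex] at (r) {$r$};
\end{tikzpicture}
\caption{The rooted graph $J$, with the dominating set $X_0$ in blue and the
seven edges of $F_7$ in red.}
\label{fig:J}
\end{figure}

Given a connected planar graph $H$, take one copy $J_v$ of $J$ for each
$v\in V(H)$ and identify its root with $v$. Call the result $G(H)$. It is
connected, and it is planar because each copy is attached at a single vertex.

\begin{lemma}\label{lem:gamma}
$\gamma(G(H))=4|V(H)|$.
\end{lemma}

\begin{proof}
The set $X_0=\{z,x_0,x_3,x_5\}$ dominates $J$, which gives the upper bound.
Only the root of a copy has neighbors outside that copy. It therefore suffices
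to show that no set $D$ of at most three vertices of $J$ dominates
$V(J)\setminus\{r\}$.

Suppose that $D$ does. On the cycle $x_0x_1\cdots x_7$, each of $x_i$ and $y_i$
dominates exactly $x_{i-1},x_i,x_{i+1}$, while $z$ and $r$ dominate nothing.
So $D$ consists of three vertices of $W$ whose indices have cyclic gaps
$3,2,3$. Since $z$ is dominated, one of them is a $y$-vertex. Applying an
automorphism $i\mapsto i+j$ of $W$, we obtain a dominating set $D'$ of $W$ that
has indices $0,3,5$ and contains a $y$-vertex.

To dominate $y_1$, the set $D'$ must contain $x_0$ or $y_3$. To dominate $y_2$,
it must contain $y_0$ or $x_3$. Hence $y_0\in D'$ if and only if $y_3\in D'$.
By reflection, $y_0\in D'$ if and only if $y_5\in D'$. Thus
$D'=\{y_0,y_3,y_5\}$, which does not dominate $y_4$.
\end{proof}

\section{The bondage number}

The main work is the following statement about a single copy of $J$.

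\begin{lemma}\label{lem:six}
If $F\subseteq E(J)$ and $|F|\leq6$, then some four vertices of $J$ dominate
$V(J)\setminus\{r\}$ in $J-F$.
\end{lemma}

We use the sets
\begin{align*}
U_i&=\{y_i,y_{i+1},y_{i+4},y_{i+5}\}, &
Y_i&=\{y_i,y_{i+2},y_{i+3},y_{i+5}\}, &
M_i&=\{y_i,y_{i+1},x_{i+3},x_{i+6}\},\\
A_i&=\{y_i,y_{i+1},x_{i+3},x_{i+5}\}, &
B_i&=\{y_i,y_{i+1},x_{i+4},x_{i+6}\}, &
X_i&=\{z,x_i,x_{i+3},x_{i+5}\}.
\end{align*}
Since $U_{i+4}=U_i$, there are $44$ of them. We also use the fact that
\begin{equation}\label{eq:T}
\{y_1,y_4,y_7\}\text{ dominates }W-y_0\text{ through the edges }
s_1,s_4,s_7,\ \ell_1,\ell_4,\ell_7,\ k_0,k_3,\ q_2,q_3,q_5,q_6.
\end{equation}

The shift $i\mapsto i+1$ and the reflection $i\mapsto-i$ are automorphisms of
$W$. The shift exchanges the two quadrilaterals. In order to use it, we allow
the spokes in $J-r$ to go either to all even or to all odd $y$-vertices. The
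reflection exchanges $c_i$ with $c_{7-i}$, $\ell_i$ with $k_{7-i}$, $M_i$ with
$M_{7-i}$, and $A_i$ with $B_{7-i}$. It preserves the families $U$, $Y$, and
$X$.

Table~\ref{tab:bundles} lists the bundles in $J-r$ of the sets with index $0$;
the others are obtained by shifting. For $X_0$ we disregard the spokes. An edge
set \emph{hits} one of our sets if it contains one of its listed bundles. A set
that is not hit still dominates $J-r$ after the edges are deleted.
Table~\ref{tab:hits} sorts the same information by bundle, and all counts below
are read from it.

\begin{table}[H]
\centering\small
$\begin{array}{c|cccccc}
 &U_0&Y_0&M_0&A_0&B_0&X_0\\ \hline
x_0&s_0\ell_1&s_0&s_0\ell_1&s_0\ell_1&s_0\ell_1&\bullet\\
x_1&s_1k_7&k_7\ell_2&s_1k_7&s_1k_7&s_1k_7&c_0\\
x_2&k_0&s_2\ell_3&c_2k_0&c_2k_0&k_0&c_2\\
x_3&\ell_4&s_3k_1&\bullet&\bullet&c_3&\bullet\\
x_4&s_4\ell_5&k_2\ell_5&c_3&c_3c_4&\bullet&c_3c_4\\
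x_5&s_5k_3&s_5&c_5&\bullet&c_4c_5&\bullet\\
x_6&k_4&k_4&\bullet&c_5&\bullet&c_5\\
x_7&\ell_0&\ell_0&c_6\ell_0&\ell_0&c_6\ell_0&c_7\\
y_0&\bullet&\bullet&\bullet&\bullet&\bullet&s_0\\
y_1&\bullet&q_2&\bullet&\bullet&\bullet&\ell_1\\
y_2&q_1q_3&\bullet&q_1k_1&q_1k_1&q_1&k_1\\
y_3&q_2q_4&\bullet&q_2s_3&q_2s_3&q_2k_2&s_3\\
y_4&\bullet&q_3&\ell_4&k_3\ell_4&s_4&k_3\ell_4\\
y_5&\bullet&\bullet&k_4&s_5&k_4\ell_5&s_5\\
y_6&q_5q_7&q_7&q_7s_6&q_7\ell_6&q_7s_6&\ell_6\\
y_7&q_6q_0&q_6&q_0\ell_7&q_0&q_0\ell_7&k_6\\
z&p_0p_4\mid p_1p_5&p_0p_2\mid p_3p_5&p_0\mid p_1&p_0\mid p_1&p_0\mid p_1&\bullet
\end{array}$
\caption{The bundle at each vertex. A dot marks a member of the set. The
alternatives in the last row are for even and odd spokes.}
\label{tab:bundles}
\end{table}

\begin{table}[H]
\centering\small
$\begin{array}{c|cccccc}
 &U&Y&M&A&B&X\\ \hline
c_0&&&3,5&3&5&0,1,3,6\\
s_0&&0,3&&3&4&0,3,5\\
\ell_0&0&0&4&0&&2,7\\
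k_0&0&4&4&&0&2,7\\
q_0&&1,2,5,6&&0&7&\\
p_0&&&0,7&0,7&0,7&\\
s_0\ell_1&0&6&0&0&0&\\
s_0k_6&3&5&7&7&7&\\
c_0k_6&&&6&6&&\\
c_0\ell_2&&&2&&2&
\end{array}$
\qquad
$\begin{array}{c|cccccc}
 &U&Y&M&A&B&X\\ \hline
q_0k_0&&&7&7&6&\\
q_0\ell_7&&&0&1&0&\\
q_0s_1&&&6&6&&\\
q_0s_7&&&1&&1&\\
c_0c_1&&&&5&4&5\\
k_0\ell_1&&&&5&4&5\\
k_0\ell_3&&1,6&&&&\\
q_0q_2&2,3&&&&&\\
p_0p_4&0,3&&&&&\\
p_0p_2&&0,5&&&&
\end{array}$
\caption{The indices of the sets having a given bundle. A constant may be added
to all indices in a row. Indices of $U$-sets are read modulo $4$.}
\label{tab:hits}
\end{table}

We call $s_i,\ell_i,k_i$ \emph{cross edges}, and $\ell_i,k_i$ the
\emph{diagonals} of index $i$. The three cross edges at $x_i$ are
$s_i,\ell_{i+1},k_{i+6}$; together they form a \emph{claw}. The edge $s_i$ and
one of these two diagonals form a \emph{fork}. Two diagonals that meet form an
\emph{$x$-wedge} $k_i\ell_{i+3}$ or a \emph{$y$-wedge} $k_i\ell_{i+1}$,
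according to their common vertex. The \emph{partners} of $c_i$ are $k_{i+6}$
and $\ell_{i+2}$. Table~\ref{tab:hits} gives four facts.
\begin{itemize}
\item[(P1)] An edge set that hits all $X$-sets contains two $c$-edges, or
contains at least three edges each of which is a $c$-edge or a cross edge.
\item[(P2)] A fork or an $x$-wedge hits only three $X$-sets.
\item[(P3)] A set of $n$ cross edges with no claw hits at most $n$ of the
$U$-sets and at most $n$ of the $M$-sets. Indeed, each fork can be charged to
its $s$-edge.
\item[(P4)] A $q$-edge adds at most four to the number of $A$- and $B$-sets hit
by a set of diagonals. Indeed, if both $k_0$ and $\ell_7$ are present, they hit
$B_0$ and $A_7$ without $q_0$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:six}]
Suppose first that $F$ contains all four spokes. By (P1), some $X$-set works
unless the rest of $F$ consists of two $c$-edges. In that case
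$\{r,y_1,y_4,y_7\}$ works, by \eqref{eq:T}.

Now suppose that $F$ has at most three spokes. We shall not use $r$ again, so
we discard the edges at $r$ from $F$ and add edges of $W$ until $|F|=6$. We may
assume that $F$ hits all $44$ sets. This will be contradictory except in one
situation in Case~2, where \eqref{eq:T} supplies a dominating set.

\medskip
\noindent\textbf{Case 1: $F$ contains a claw.}
We may take it to be $s_0,\ell_1,k_6$. Let $E'$ consist of the other three
edges. The claw misses
\[
M_1,M_3,M_4,M_6,\qquad X_1,X_2,X_4,X_6,X_7,\qquad
\mathcal S=\{A_2,A_4,A_5,A_6,B_1,B_2,B_3,B_5\}.
\]
One further edge cannot hit all five of these $X$-sets. So at most one edge of
$E'$ is a $q$-edge or a spoke.

\smallskip
\emph{(1a) $c_7,c_0\in E'$.}
To hit $A_5$, the last edge must be one of
$c_1,c_2,s_2,\ell_5,k_0,k_5,q_5,q_6,q_7,p_5,p_6$. To hit $B_2$, it must be one
of $c_6,c_5,s_6,k_2,\ell_7,\ell_2,q_3,q_2,q_1,p_3,p_2$. The lists are disjoint.

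\smallskip
\emph{(1b) $E'$ has no $c$-edge.}
Then $E'$ must hit $M_1,M_3,M_4,M_6$ without help from the claw. If $E'$
consists of cross edges, it is a claw by (P3). The claw at $x_j$ hits the
$M$-sets with indices $j,j+2,j+5,j+7$, so $j=4$. Then $F$ misses $A_2$.

If $q_j\in E'$, then $E'$ hits four $M$-sets only when its other edges are
$k_j$ and $\ell_{j+7}$. The indices hit are then $j,j+3,j+4,j+7$, which are not
$1,3,4,6$.

If $E'$ contains a spoke, then by (P3) the spoke hits two of the four sets and
so is $p_4$. The two cross edges must hit $M_1$ and $M_6$. Hence they form a
fork or are diagonals of indices $5$ and $2$. Either way they hit only three
$X$-sets, where five are needed.

\smallskip
\emph{(1c) $E'$ has a $c$-edge, but not both $c_7$ and $c_0$.}
We count members of $\mathcal S$, always allowing help from the claw. A spoke
hits at most three. The other edges that hit more than one are
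\[
c_0:\ A_6,B_5;\qquad s_1:\ A_4,B_5;\qquad q_2:\ A_2,B_1,B_2;\qquad
q_4:\ A_4,B_3,
\]
and the reflections $c_7,s_7,q_6$. Consider two edges of $E'$ that form a
bundle of an $A$- or $B$-set. The bundle adds at most two members, so the pair
hits at most four unless it includes an edge just listed. Up to reflection, the
pairs that include such an edge hit the following numbers of members:
\[
\begin{array}{cccccccccc}
c_0c_1&c_0\ell_2&s_1\ell_2&s_1k_7&q_0s_1&q_2k_2&q_2s_3&q_4k_4&q_4s_5&q_2s_1\\
\hline
4&4&4&2&3&3&4&3&4&6.
\end{array}
\]
If $q_2,s_1\in E'$, then $A_5$ and $A_6$ remain, and no $c$-edge hits both.
Exclude this pair and its reflection. Then any two edges of $E'$ hit at most
five members. They hit at most four if one of them is a diagonal or both are
$c$-edges.

Suppose that $E'$ has exactly one $c$-edge. If $E'$ contains $0$, $1$, or $2$
of its partners, the total is at most $5+2$, $4+3$, or $2+4$, respectively.
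Suppose instead that $E'$ has at least two $c$-edges. Two of them hit at most
four members, and the third edge of $E'$ adds at most three. Here, if all three
are $c$-edges, we take as the third one an edge other than $c_7,c_0$ that meets
at most one of the others. In every instance some member of $\mathcal S$ is
missed.

\medskip
From now on, $F$ contains no claw.

\medskip
\noindent\textbf{Case 2: two $q$-edges of $F$ meet.}
We may take them to be $q_7,q_1$. Group the edges of $F$ other than $q$-edges
into \emph{chains}, by linking the two edges of each fork and linking each
$c$-edge to its partners. Up to a shift, the $M$-sets hit by a chain have the
following indices, where those in brackets need the help of a $q$-edge:
\[
\begin{array}{c|c|c|c|c|c|c|c}
\ell_0&k_0&s_0&c_0&p_0&s_0\ell_1&s_0k_6&c_0\text{ with one or both partners}\\
\hline
4,[1]&4,[7]&[2,5]&3,5&0,7&0,5,[2]&2,7,[5]&2,3,5,6.
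\end{array}
\]
In the last column, each $s$-edge linked to a partner adds one more index. Thus
a chain of $n$ edges hits at most $2n$ of the $M$-sets. Equality is possible
only for a single edge or for a $c$-edge with one partner.

It follows that $F$ has no third $q$-edge, that every chain attains equality,
and that the index sets of the chains partition $\mathbb Z_8$. In particular,
$F$ has no fork. The possible one-edge chains are the $c$-edges, the spokes,
and
\[
\ell_0:\{1,4\},\qquad k_7:\{3,6\},\qquad k_1:\{0,5\},\qquad
\ell_6:\{2,7\},\qquad s_0:\{2,5\}.
\]

The pair $q_7q_1$ misses $U_0$ and $U_3$. If $F$ has at least two spokes, then
by (P1) it has exactly two, and its last two edges are $c$-edges. The spokes
must hit $U_0,U_3$, so they are $p_0,p_4$. They miss $M_1,M_2,M_5,M_6$, and
each $c$-edge hits only one of these, a contradiction.

Hence $U_0$ and $U_3$ are hit by diagonals. The chain of a diagonal of index
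$0$ or $4$ has index set $\{1,4\}$, $\{0,1,3,4\}$, or $\{0,4,5,7\}$. The chain
of a diagonal of index $3$ or $7$ has index set $\{3,6\}$, $\{3,4,6,7\}$, or
$\{0,2,3,7\}$. Up to reflection there are two disjoint choices.

The first is $\{0,4,5,7\}$ and $\{3,6\}$. The remaining indices $1,2$ force the
last edge to be $p_2$. So $F$ consists of $q_7,q_1,c_2,k_7,p_2$ and one of
$k_0,\ell_4$, and it misses $X_4$.

The second is $\{1,4\}$ and $\{3,6\}$. The remaining indices are $0,2,5,7$, so
\[
F\subseteq\{q_7,q_1,\ell_0,k_7,k_1,\ell_6,s_0,c_2,c_5,p_0\}.
\]
By \eqref{eq:T}, the set $\{y_0,y_1,y_4,y_7\}$ dominates $W$ after these edges
are deleted. It also dominates $z$, through $p_4$ or $p_1$. Thus the lemma
holds in this situation.

\medskip
From now on, no two $q$-edges of $F$ meet.

\medskip
\noindent\textbf{Case 3: $F$ contains two opposite spokes.}
We may take them to be $p_0,p_4$. They hit no $Y$-set and no $X$-set. Let $E'$
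consist of the other four edges. Only diagonals and forks can hit $U_1$ and
$U_2$, so $E'$ has at least two cross edges. By (P1), at most one edge of $E'$
is a $q$-edge or a spoke.

Suppose that there is such an edge. It hits at most four $Y$-sets, even with
the help of $p_0,p_4$. The other three edges must hit all $X$-sets, so by (P2)
they include no fork and no $x$-wedge. Hence two of them are diagonals. To hit
all eight $Y$-sets, the third must be an $s$-edge, and no $Y$-set may be hit
twice. To hit all eight $X$-sets, the diagonals must form a $y$-wedge
$k_j\ell_{j+1}$. This wedge misses $X_{j+1},X_{j+4},X_{j+6}$, so the $s$-edge
is $s_{j+1}$. But $s_{j+1}$ and $\ell_{j+1}$ both hit $Y_{j+1}$.

Suppose that there is no such edge. A fork or an $x$-wedge hits at most four
$Y$-sets. Outside these pairs, an $s$-edge hits two, a diagonal hits one, and a
$c$-edge hits none. So $E'$ splits into forks, $x$-wedges, and single
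$s$-edges. It must also hit the four $M$-sets missed by the spokes. A single
$s$-edge contributes nothing to this, so by (P3) there is none. Thus $E'$
consists of two pairs, each a fork or an $x$-wedge. They contain at most one
$y$-wedge between them, so by (P2) they hit at most $3+3+1$ of the $X$-sets, a
contradiction.

\medskip
\noindent\textbf{Case 4: none of the above.}
Now only diagonals and forks hit $U$-sets. By (P3), the number $n$ of cross
edges in $F$ is at least four. Also by (P3), $n\ne6$, since there are eight
$M$-sets.

\smallskip
\emph{(4a) $n=5$.}
By (P3), the cross edges hit at most five $M$-sets, and a spoke would add at
most two. Suppose that the sixth edge is a $q$-edge, say $q_0$. The bundles
$q_0\ell_7$ and $q_0s_1$ together raise the bound in (P3) by at most one. For
if $s_1\in F$ lies in no fork, nothing has been charged to it; the fork
$s_1\ell_2$ already hits $M_6$; and the fork $s_1k_7$ already hits $M_0$. By
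reflection the same holds for $q_0k_0$ and $q_0s_7$. So again at most seven
$M$-sets are hit.

Therefore the sixth edge is a $c$-edge. It adds at most three $M$-sets, and
adds three only if exactly one of its partners lies in $F$. Hence exactly one
does, and every $s$-edge of $F$ lies in a fork. Now count the sixteen $A$- and
$B$-sets. The $c$-edge adds at most three, each fork hits five, each other
diagonal hits one, and each $y$-wedge adds two. With $0$, $1$, or $2$ forks,
there are at most $2$, $2$, or $1$ such wedges, and the total is at most $12$,
$15$, or $16$. So there are two forks and one $y$-wedge, and no set is counted
twice. The wedge uses a diagonal of a fork, so by symmetry
$s_0,\ell_1,k_0\in F$. Then $B_0$ is counted twice.

\smallskip
\emph{(4b) $n=4$.}
The four cross edges hit each $U$-set exactly once. Up to symmetry they are one
of the following:
\begin{itemize}
\item[(i)] four diagonals whose indices are distinct modulo $4$;
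\item[(ii)] $s_0,\ell_1$ and two diagonals with indices congruent to $2$ and
$3$ modulo $4$, neither of them $k_6$;
\item[(iii)] $s_0,\ell_1,s_2,\ell_3$;
\item[(iv)] $s_0,\ell_1,s_4,k_2$.
\end{itemize}
In (ii), the only possible $y$-wedge is $k_2\ell_3$. We distinguish three
possibilities for the other two edges of $F$.

\emph{One is a $c$-edge, and the other is a $c$-edge or a spoke.}
Then the cross edges must hit all $Y$-sets. In (i) this requires two
$x$-wedges, which we may take to be $k_0\ell_3$ and $k_2\ell_5$; these miss
$Y_2$. In (ii), $Y_4$ and $Y_5$ can be hit only through the $x$-wedges
$k_3\ell_6$ and $k_7\ell_2$, respectively, and at most one of these is present.
In (iii) the cross edges miss $Y_4,Y_7$, and in (iv) they miss $Y_2,Y_5$.

\emph{Neither is a $c$-edge.}
Then the cross edges must hit all $X$-sets. In (iii) and (iv) they hit at most
seven, by (P2). In (ii), hitting $X_7$ requires the wedge $k_2\ell_3$, and then
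$X_6$ is missed. In (i), the two other edges add at most four $A$- and $B$-sets
each, by (P4). To reach sixteen, the diagonals must form two $y$-wedges. We may
take these to be $k_0\ell_1$ and $k_2\ell_3$, and again $X_6$ is missed.

\emph{One is a $c$-edge and the other is a $q$-edge.}
The two partners of a $c$-edge have the same index modulo $4$, so at most one
of them is in $F$. The $c$-edge therefore adds at most three $A$- and $B$-sets,
and at most three $M$-sets.

In (i), the diagonals and their wedges hit at most eight $A$- and $B$-sets. By
(P4), the total is at most $8+4+3=15$.

In (ii), the $q$-edge adds at most five $A$- and $B$-sets, one of them through
a bundle with $s_0$. Without a $y$-wedge the total is at most $7+5+3=15$. With
the wedge $k_2\ell_3$, the cross edges miss $Y_2,Y_4,Y_5,Y_7$, and a $q$-edge
hits only two of these.

In (iii), the $q$-edge must hit $Y_4$ and $Y_7$, so it is $q_2$ or $q_6$. In
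(iv), it must hit $Y_2$ and $Y_5$, so it is $q_0$ or $q_4$. The only bundle of
an $M$-set that it can form with a cross edge of $F$ is $q_2\ell_1$ in (iii).
This bundle belongs to $M_2$, which the fork $s_2\ell_3$ already hits. So $F$
hits at most $4+3$ of the $M$-sets. This contradiction completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
If $H$ is a connected planar graph of minimum degree at least four, then
$b(G(H))=7$. Consequently, infinitely many connected planar graphs have bondage
number seven, and the largest bondage number of a planar graph is seven or
eight.
\end{theorem}

\begin{proof}
Write $G=G(H)$. The upper bound is an instance of the argument of Hartnell and
Rall~\cite{Hartnell1994}. In one copy of $J$, let $F_7$ consist of the five
edges at $x_0$ together with $x_1x_2$ and $x_1y_2$. Every dominating set of
$G-F_7$ contains $x_0$ and one of $x_1,y_0,y_1$. These three vertices are
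adjacent to $x_0$ in $G$, so removing $x_0$ leaves a dominating set of $G$.
Thus $\gamma(G-F_7)>\gamma(G)$ and $b(G)\leq7$.

For the lower bound, let $F\subseteq E(G)$ with $|F|\leq6$. By
Lemma~\ref{lem:gamma}, it suffices to dominate $G-F$ with four vertices from
each copy $J_v$.

If $J_v$ loses no edge, choose $\{r,x_0,x_3,x_5\}$. This set dominates $J_v$
and contains its root.

Suppose that $J_v$ loses one or two edges. By Table~\ref{tab:hits}, one edge of
$J-r$ hits at most one $U$-set, and two such edges hit at most two. Two of the
four $U$-sets dominate $r$ through $ry_0$, and the other two through $ry_2$.
Hence some $U$-set still dominates all of $J_v$, unless the deleted edges are
$ry_0$ and $ry_2$. In that case $X_0$ does.

Suppose that $J_v$ loses at least three edges. Lemma~\ref{lem:six} gives four
vertices that dominate all of $J_v$ except possibly its root $v$. At most three
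edges of $F$ lie outside $J_v$, and $v$ has at least four neighbors in $H$. So
for some such neighbor $w$, neither $vw$ nor any edge of $J_w$ is deleted. The
set chosen in $J_w$ contains $w$, which dominates $v$.

Therefore $\gamma(G-F)=\gamma(G)$, and $b(G)\geq7$. Taking for $H$ the
antiprisms, which are planar and $4$-regular, gives infinitely many examples,
all of maximum degree seven. The octahedron gives one with $6\cdot18=108$
vertices and domination number $24$. The last assertion follows from the
Kang--Yuan bound.
\end{proof}

\section{Reproducibility}

No program was run for this paper. Each entry of Table~\ref{tab:bundles} can be
read from the definition of $J$, and Table~\ref{tab:hits} is a rearrangement of
it. The case analysis uses only these tables and \eqref{eq:T}.

Lemma~\ref{lem:six} is also small enough for an independent machine check in
the manner of~\cite{Srivastava2026}. The graph $J$ has $18$ vertices and $47$
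edges, so the following procedure decides it.
\begin{quote}\small
List the four-element subsets of $V(J)$ that dominate $V(J)\setminus\{r\}$, and
record their bundles at the vertices other than $r$.\par
For each of the $\binom{47}{6}=10{,}737{,}573$ sets $F$ of six edges, look for a
listed set none of whose recorded bundles is contained in $F$.\par
The lemma asserts that such a set is always found.
\end{quote}

\end{document}
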